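\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand*{\floor}[1]{\lfloor #1 \rfloor}
\newcommand*{\rnd}[1]{\langle #1 \rangle}
\newcommand*{\Raise}{\textsc{Raise}}
\DeclareMathOperator{\MMS}{MMS}
\DeclareMathOperator{\enc}{enc}

\title{Pareto-Optimal Allocation of Goods with the\\
Maximin Share Guarantee of Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of her maximin share (MMS) each of $n$ additive agents can be guaranteed by a Pareto-optimal allocation of indivisible goods that is computed in polynomial time. Maximizing Nash welfare gives Pareto-optimality and a $\Theta(1/\sqrt n)$ fraction of the MMS, but is NP-hard. Garg and McGlaughlin (JAIR 2020) obtained a $1/(2n)$ fraction in polynomial time. Their allocation is fractionally Pareto-optimal, and such allocations cannot guarantee more than $1/n$.

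We close this quadratic gap. We give a deterministic polynomial-time algorithm whose output is exactly Pareto-optimal and gives every agent an $\Omega(1/\sqrt n)$ fraction of her MMS. It runs an ascending auction in which about $\sqrt n$ agents stop bidding on goods that they cannot afford. Each step of the auction is computed by solving mean-payoff games, which were recently shown to admit a polynomial-time algorithm. We also show that the order $1/\sqrt n$ is optimal for our certificate of Pareto-optimality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about dividing $m$ indivisible goods among $n$ agents so that everyone gets a fair share and no mutually beneficial trade remains. Heirs dividing an estate and research groups dividing equipment both face this task. Each agent $i$ has an additive \emph{valuation} $v_i$ over the set $M$ of goods, and an \emph{allocation} $A=(A_1,\ldots,A_n)$ is a partition of $M$ in which agent $i$ receives $A_i$.

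A standard measure of a fair share is the \emph{maximin share} (MMS) \cite{budish}. It is the value that an agent can secure by splitting the goods into $n$ bundles and taking the worst one:
\[ \MMS_i := \max_{(X_1,\ldots,X_n)} \ \min_j v_i(X_j). \]
An allocation is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\MMS_i$ for all $i$. The factor $\alpha=1$ is not always attainable \cite{kpw}, but constant factors are attainable in polynomial time \cite{gargtaki,huangzhou}.

The standard measure of efficiency is \emph{Pareto-optimality} (PO): no other allocation makes some agent better off and nobody worse off. Since Pareto improvements preserve the MMS guarantee, constant-factor MMS allocations that are PO always exist. This argument does not give an efficient algorithm, because even testing whether an allocation is PO is coNP-hard \cite{dekeijzer}.

The best-known rule with both kinds of guarantee maximizes the \emph{Nash welfare}, the product of the agents' values. Caragiannis et al.\ \cite{ckmpsw} showed that it is PO and $\frac{2}{1+\sqrt{4n-3}}$-MMS, and that this factor is tight for the rule. Maximizing Nash welfare is APX-hard \cite{lee}. Garg and McGlaughlin \cite{gm} therefore set out to recover its guarantees in polynomial time. They recovered Pareto-optimality, but with an MMS factor of $1/(2n)$. To our knowledge, no polynomial-time or even pseudo-polynomial-time algorithm was known to combine PO with a factor of $\omega(1/n)$.

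There is a structural reason for this gap. The usual way to prove that an allocation is PO is to exhibit a market equilibrium for divisible goods. This proves more, namely that the allocation is \emph{fractionally Pareto-optimal} (fPO): it cannot be improved even by splitting goods. The stronger property rules out any factor above $1/n$.

\begin{example}
\label{ex:fpo}
There are $n-1$ large goods, each worth $2n$ to everyone, and $n$ small goods $s_1,\ldots,s_n$. Good $s_j$ is worth $1+\varepsilon$ to agent $j$ and $1$ to the others, where $0<\varepsilon\le1/4$. Every agent has MMS at least $n$.

Suppose that $j$ holds a large good and another agent holds $s_j$. Trading $s_j$ for a $1/(2n)$ fraction of the large good helps $j$ and harms nobody. So in an fPO allocation, the agents without a large good share only their own small goods, and one of them gets value at most $1+\varepsilon$.
\end{example}

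\subsection{Our Contribution}

We show that the MMS guarantee of Nash welfare can be obtained, up to a constant factor, together with exact Pareto-optimality in polynomial time. Specifically, we compute a PO allocation that is $\frac{\floor{\sqrt n}}{50n}$-MMS (\cref{thm:main}). We have not optimized the constant. The guarantee also holds for the truncated proportional share, which is at least the MMS.

To get past \cref{ex:fpo}, we allow an agent to ignore any good that costs more than her whole bundle. Prices then still certify PO, though not fPO. The algorithm has three components.
\begin{enumerate}
\item \textbf{Auction}: Unsatisfied agents raise their bids on all goods. If the bids get high and someone is still unsatisfied, then all but $\sqrt n$ agents hold an expensive good.
\item \textbf{Closing}: A set of $\floor{\sqrt n}$ agents, chosen in advance, stops raising bids on goods whose price reaches a threshold. The threshold falls slightly after each such good, so these agents cannot afford the goods that they ignore.
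\item \textbf{Restart}: If the other agents are driven to much higher bids, we undo the raises of the chosen agents and try again with a higher threshold.
\end{enumerate}
Closing and restarting are the main new ideas. The auction is a tool, which we implement with a recent algorithm for mean-payoff games (\cref{thm:mpg}). That result is needed only to handle values written in binary. Without it, our algorithm runs in time polynomial in $n$, $m$, and the largest value.

We also show that our certificate cannot give a factor better than $O(1/\sqrt n)$ (\cref{thm:limit}). We do not settle whether a constant factor can be combined with PO in polynomial time.

\subsection{Related Work}

\paragraph{MMS with Pareto-Optimality.}
The closest work is \cite{gm}, whose allocation is also proportional up to one good and 2-approximates Nash welfare. We do not claim these two properties. Barman, Krishnamurthy, and Vaish \cite{bkv} compute, in pseudo-polynomial time, a PO allocation that is envy-free up to one good. That fairness notion implies $1/n$-MMS and no more \cite{abm}. Kulkarni, Mehta, and Taki \cite{kmt} study the computation of MMS and PO allocations for a constant number of agents, and approximate both requirements. Exact results are known for special valuations \cite{eps}. Cohen et al.\ \cite{ctgw} separate PO from fPO for an epistemic variant of the pairwise maximin share.

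\paragraph{Markets and Auctions.}
Our certificate is an approximate form of competitive equilibrium with indivisible goods and unequal budgets \cite{budish,bnt}. From \cite{bkv} we take two ideas. One is to keep the price of every bundle small up to one good. The other is to round values to powers of a number close to 1, and then use integrality to recover exact Pareto-optimality. Raising bids in small increments is the principle of auction algorithms \cite{bertsekas}.

\paragraph{Mean-Payoff Games.}
The connection between these games and systems of min-max inequalities is classical \cite{mss,agg}. Polynomial-time algorithms for them appeared in preprints of 2026. We quote the statement in \cite{lxf}; see also \cite{explicit}.

\section{Preliminaries}
\label{sec:prelims}

We write $[t]$ for $\{1,\ldots,t\}$, and $p(S)$ for $\sum_{g\in S}p_g$.

\subsection{Instances and Shares}

The agents are $[n]$, where $n\ge2$, and the goods are $M=[m]$. The values $v_i(g)$ are integers in $[0,V]$, given in binary. We assume that every good has positive value for some agent, since the other goods can be allocated arbitrarily.

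The \emph{truncated proportional share} \cite{bef} of agent $i$ is
\[ \mu_i := \max\Big\{x\ge0 : \sum_{g\in M}\min(v_i(g),x)\ge nx\Big\}. \]
The sum is piecewise linear in $x$, so $\mu_i$ can be computed in polynomial time. At $x=\MMS_i$, each bundle of a maximin partition contributes at least $x$, so $\mu_i\ge\MMS_i$. If $\mu_i>0$, then $i$ values at least $n$ goods positively, so $\mu_i\ge1$.

Let $B_i:=\{g: v_i(g)\ge\mu_i/2\}$ be the set of goods that are \emph{big} for $i$, and let $\kappa_i:=n-|B_i|$.

\begin{lemma}
\label{lem:share}
Let $H\subseteq M$ and $|H|\le n$. Then $v_i(M\setminus H)\ge(n-|H|)\mu_i$. If $B_i\subseteq H$, then also $v_i(M\setminus H)\ge\kappa_i\mu_i/2$.
\end{lemma}
\begin{proof}
We have $n\mu_i\le v_i(M\setminus H)+\sum_{g\in H}\min(v_i(g),\mu_i)$. The last sum is at most $|H|\mu_i$. If $B_i\subseteq H$, then $|H\setminus B_i|\le\kappa_i$, so the sum is at most $(n-\kappa_i)\mu_i+\kappa_i\mu_i/2$.
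\end{proof}

\subsection{Pareto-Optimality and Price Certificates}

\begin{definition}[Certificate]
Let $\lambda\ge1$. A \emph{$\lambda$-certificate} for an allocation $A$ consists of prices $p_g\ge0$ and weights $w_i\ge1$ such that, for every agent $i$,
\begin{itemize}
\item[(C1)] $p_g\le\lambda w_iv_i(g)$ for all $g\in A_i$, and
\item[(C2)] every good $g$ satisfies $p_g\ge w_iv_i(g)/\lambda$ or $p_g\ge p(A_i)+1$.
\end{itemize}
\end{definition}

In \cref{ex:fpo}, give all small goods to agent $n$ and one large good to each other agent. Give agent $n$ weight $1+\varepsilon$ and the others weight 1, and price each good at its owner's weighted value. This is a 1-certificate. The large goods are underpriced for agent $n$, but she cannot afford them.

\begin{lemma}
\label{lem:welfare}
If $A$ has a $\lambda$-certificate with $(\lambda^2-1)p(M)<1$, then $A$ is PO.
\end{lemma}
\begin{proof}
Suppose that $X$ Pareto-dominates $A$. Let $e_i=1$ if $v_i(X_i)>v_i(A_i)$, and $e_i=0$ otherwise. We claim that $\lambda^2p(X_i)\ge p(A_i)+e_i$. This is clear if $X_i$ contains a good of price at least $p(A_i)+1$. Otherwise, (C2), integrality, and (C1) give
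\[ \lambda^2p(X_i)\ge\lambda w_iv_i(X_i)\ge\lambda w_i(v_i(A_i)+e_i)\ge p(A_i)+e_i. \]
Summing over the agents gives $\lambda^2p(M)\ge p(M)+1$, a contradiction.
\end{proof}

\subsection{Mean-Payoff Games}

A \emph{mean-payoff game} is a finite directed graph with integer edge weights, in which every vertex has an outgoing edge and belongs to one of two players, Max and Min. The owner of the current vertex chooses the next edge. Max maximizes, and Min minimizes, the long-run average weight. Every starting vertex has a value, and both players have positional strategies that are optimal from all vertices \cite{em}.

\begin{theorem}[{\cite{lxf}, the case of no random vertices}]
\label{thm:mpg}
The exact values of a mean-payoff game with weights written in binary can be computed in deterministic polynomial time.
\end{theorem}

\section{Technical Overview}
\label{sec:overview}

We use the following parameters throughout:
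\[ q:=\floor{\sqrt n},\quad \alpha:=\frac{q}{50n},\quad \theta_0:=100mnV,\quad
\eta:=\frac{1}{1000mn\theta_0V^2},\quad \lambda:=1+\eta,\quad \rho:=\sqrt\lambda. \]
They satisfy
\[ \alpha n=\frac{q}{50},\qquad \alpha q\le\frac1{50},\qquad 10\eta\le\alpha\le\frac1{100},\qquad
\alpha\theta_0\ge1,\qquad \lambda^2\le1.01. \]
Given a rational $x>0$, we can compute in polynomial time an integer $a$ with $|a-\log_\rho x|\le1$. We fix one such procedure and write $\rnd{x}:=\rho^a$. We also let $\rnd{0}:=0$. The algorithm stores powers of $\rho$ by their exponents.

\paragraph{Bids.}
Each agent $i$ has an integer \emph{level} $z_i\ge0$. Her \emph{weight} is $w_i:=\rho^{z_i/m}$, and her \emph{scale} is $\sigma_i:=w_i\mu_i$, which is her share measured in money. Her \emph{bid} on good $g$ is
\[ b_{ig}(z_i):=\rnd{v_i(g)}\,\rho^{\floor{(z_i+g)/m}}. \]
Raising the level by one changes at most one bid, and multiplies that bid by $\rho$. Moreover,
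\begin{equation}
\label{eq:bid}
w_iv_i(g)/\lambda\le b_{ig}(z_i)\le\lambda w_iv_i(g).
\end{equation}

A bid may be \emph{locked}, after which it stays fixed when the level rises. A \emph{state} consists of the levels and the locked bids. In every state, each good is owned by its highest bidder, with ties going to the smaller index, and its \emph{price} is the highest bid. Thus (C1) always holds. Condition (C2) holds for every pair $(i,g)$ whose bid equals $b_{ig}(z_i)$.

For $s\ge\theta_0$ and $\mu_i>0$, let $L_i(s)$ be the level at which $w_i=\rnd{s/\mu_i}$. At this level, $s/\lambda\le\sigma_i\le\lambda s$. Agents with $\mu_i=0$ always stay at level 0, and we set $L_i(s):=0$ for them.

\paragraph{Satisfaction.}
Agents with $\mu_i=0$ are always \emph{satisfied}. For any other agent, give good $g$ the \emph{score} $u_{ig}:=\floor{m\,v_i(g)/(\alpha\mu_i)}$, and call her satisfied if the scores of her goods sum to at least $m$. A satisfied agent has value at least $\alpha\mu_i$. An unsatisfied agent has value less than $2\alpha\mu_i$, since rounding loses less than one point per good.

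Our basic operation, $\Raise$, lets unsatisfied agents raise their levels up to given caps.

\begin{theorem}
\label{thm:raise}
Consider a state with levels $z^0$ and integer caps $U\ge z^0$. Suppose that no agent with $U_i>z_i^0$ owns a good on which her bid is locked. Then we can compute, in polynomial time, levels $z$ with $z^0\le z\le U$ such that the new state has the following properties.
\begin{itemize}
\item[(R1)] Every unsatisfied agent has $z_i=U_i$.
\item[(R2)] If $z_i>z_i^0$, then $i$'s bundle has value less than $2\alpha\mu_i$ after removing at most one good.
\item[(R3)] If $z_i=z_i^0$, then $i$'s bundle is a subset of her old bundle, at unchanged prices.
\end{itemize}
\end{theorem}

We prove this in \cref{sec:raise}. We keep every bundle divided into at most one \emph{lead} good and a set of \emph{tail} goods. After a call to $\Raise$, an agent whose level did not change keeps her labels. For an agent whose level rose, the good removed in (R2), if any, is the lead and the rest is the tail. By \eqref{eq:bid},
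\begin{equation}
\label{eq:tail}
\text{the tail of an agent whose level rose has price at most } 2\alpha\lambda\sigma_i.
\end{equation}

\begin{definition}[Regular state]
A state is \emph{$\theta$-regular} if no bid is locked and
\begin{enumerate}
\item every tail good has price at most $\theta/3$, and all tails together have price at most $q\theta$;
\item every scale is at most $3\lambda\theta$, and some scale is at least $3\theta/\lambda$.
\end{enumerate}
\end{definition}

\paragraph{Restricted agents.}
The number $\min(q,\max(1,\kappa_i))$ takes at most $q$ values, and $n\ge q^2$. So we can fix $q$ agents for whom it has a common value $k\in[q]$. We call them \emph{restricted}, and the other agents \emph{free}. Only restricted agents will have locked bids.

The common value $k$ serves the following purpose. A restricted agent may need a bundle whose price is proportional to $1/k$, and the threshold must then fall by a comparable amount for each closed good. This can happen only after all her big goods are closed, when at most $k$ further goods can close. The total fall therefore has a bound that does not depend on $k$.

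In \cref{sec:phase}, we turn this into the following theorem, which describes one \emph{phase} of the algorithm.

\begin{theorem}
\label{thm:phase}
Given a $\theta$-regular state with $\theta\ge\theta_0$, we can compute in polynomial time one of the following.
\begin{enumerate}
\item A state in which all agents are satisfied, all scales are at most $13n\theta$, and the prices and weights form a $\lambda$-certificate.
\item A $4\theta$-regular state in which the restricted agents have the same levels as in the given state.
\end{enumerate}
If all bids of restricted agents in the given state are at most $\theta$, then the first outcome occurs.
\end{theorem}

These two theorems give our main result.

\begin{theorem}
\label{thm:main}
For additive valuations over indivisible goods, we can compute in deterministic polynomial time a Pareto-optimal allocation $A$ such that, for every agent $i$,
\[ v_i(A_i)\ \ge\ \frac{\floor{\sqrt n}}{50n}\,\mu_i\ \ge\ \frac{\MMS_i}{100\sqrt n}. \]
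\end{theorem}
\begin{proof}
Start with all levels at 0, no locked bids, and all goods labeled as tail goods. Their total price is at most $\lambda mV\le\theta_0/4$. Call $\Raise$ with caps $L_i(3\theta_0)$. If everyone is satisfied, we stop. No bid is locked, so we have a $\lambda$-certificate.

Otherwise, the state is $\theta_0$-regular. Indeed, the caps and (R1) give the condition on scales. By \eqref{eq:tail}, each new tail has price at most $6\alpha\lambda^2\theta_0\le7\alpha\theta_0\le\theta_0/3$. All tails together have price at most $\theta_0/4+7\alpha n\theta_0\le q\theta_0$.

Apply \cref{thm:phase} with $\theta=\theta_0,4\theta_0,16\theta_0,\ldots$ until the first outcome occurs. The restricted agents have the same bids at the start of every phase. Since $w_i\le\max(1,\sigma_i)$, these bids are at most $3\lambda^2\theta_0V\le4\theta_0V$. So we stop with $\theta\le16\theta_0V$, after $O(1+\log V)$ phases.

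In both cases, the final state has a $\lambda$-certificate and gives each agent value at least $\alpha\mu_i$. Every weight is at most $13n\cdot16\theta_0V$, so
\[ (\lambda^2-1)\,p(M)\le3\eta\cdot208\lambda\,mn\theta_0V^2<1. \]
By \cref{lem:welfare}, the allocation is PO.
\end{proof}

\section{Computing the Auction}
\label{sec:raise}

This section proves \cref{thm:raise}. We express the desired levels as the least fixed point of a monotone map, and find that point using the following standard fact.

\begin{lemma}[see \cite{mss,agg}]
\label{lem:game}
For a mean-payoff game with weights $c$, consider the inequalities
\[ x_u\ge\max_{u\to u'}(c_{uu'}+x_{u'})\ \text{ at Max vertices},\qquad
x_u\ge\min_{u\to u'}(c_{uu'}+x_{u'})\ \text{ at Min vertices}. \]
They have an integer solution if and only if every vertex has value at most 0.
\end{lemma}
\begin{proof}
Given a solution, let Min always take an edge attaining the minimum. Every edge played then has $c_{uu'}\le x_u-x_{u'}$. So the partial sums are bounded above, and the values are at most 0.

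Conversely, suppose that all values are at most 0. Fix an optimal positional strategy of Min and delete Min's other edges. No cycle of positive weight remains. Let $x_u$ be the largest weight of a finite, possibly empty, walk from $u$. This is an integer solution.
\end{proof}

\begin{proof}[Proof of \cref{thm:raise}]
\emph{The map.}
For $z^0\le z\le U$, let $F_i(z)$ be the least level in $[z_i^0,U_i]$ at which $i$ is satisfied when the others have levels $z$. If there is no such level, let $F_i(z):=U_i$. The map $F$ is monotone, so the sequence $z^0,F(z^0),F^2(z^0),\ldots$ increases to a fixed point $z^*$.

This point satisfies (R1) by definition. If $z_i^*>z_i^0$, then $i$ would be unsatisfied at level $z_i^*-1$. The last step changes at most one of her bids, which gives (R2). Property (R3) holds because the other agents' bids do not decrease. It remains to compute $z^*$.

\emph{A circuit for the map.}
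If $U_i=z_i^0$ or $\mu_i=0$, then $F_i$ is the constant $z_i^0$. Consider any other agent $i$. Call $g$ \emph{available} to her if $v_i(g)>0$ and her bid on $g$ is not locked. She owns no other good at any $z\ge z^0$. For available $g$, let $T_{ig}(z)$ be the least level, at least $z_i^0$, at which she owns $g$.

Write $\rnd{v_j(g)}=\rho^{a_{jg}}$ when $v_j(g)>0$. Then $T_{ig}(z)$ is the maximum of $z_i^0$ and, over all $j\ne i$ with $v_j(g)>0$, the least integer level at which $i$ beats $j$ on $g$. This level is a constant if $j$'s bid on $g$ is locked. Otherwise it equals
\[ \varphi_{ijg}(z_j):=m\big(\floor{(z_j+g)/m}+d_{ijg}\big)-g, \]
where $d_{ijg}:=a_{jg}-a_{ig}+1$ if $j<i$, and $d_{ijg}:=a_{jg}-a_{ig}$ if $j>i$.

Let $R_i(g,t)$ be the least level in $[z_i^0,U_i]$ at which $i$'s goods among $1,\ldots,g$ have total score at least $t$, or $U_i$ if there is none. Then $R_i(g,t)=z_i^0$ for $t\le0$, and $R_i(0,t)=U_i$ for $t>0$. For $g,t\in[m]$,
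\[ R_i(g,t)=\min\Big(R_i(g-1,t),\ \max\big(T_{ig}(z),R_i(g-1,t-u_{ig})\big)\Big), \]
where the second term is omitted if $g$ is not available. Since $F_i(z)=R_i(m,m)$, the map $F$ is computed by a polynomial-size circuit of min and max gates. Its inputs are constants and the numbers $\varphi_{ijg}(z_j)$.

\emph{Removing the floors.}
Encode an integer $x$ by $\enc(x):=(\floor{(x+r)/m})_{r\in[m]}$, and encode vectors entry by entry. The coordinates of $\enc(x)$ sum to $x+1$, so $x$ can be recovered. Each coordinate is nondecreasing in $x$, so encoding commutes with min and max. Also,
\[ \enc(\varphi_{ijg}(z_j))_r=\enc(z_j)_g+d_{ijg}+\floor{(r-g)/m}. \]
Taking $m$ copies of the circuit, one for each $r$, therefore gives a map $G:\mathbb Z^{nm}\to\mathbb Z^{nm}$ with $G(\enc(z))=\enc(F(z))$. Its circuit uses only constants, min, max, and addition of constants. The map $G$ is monotone, and the recurrence shows that $G(y)\ge\enc(z^0)$ for every $y$.

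Suppose that $y\ge G(y)$. Then $y\ge\enc(z^0)$, and applying $G$ repeatedly gives $y\ge\enc(z^*)$. Since $\enc(z^*)$ is a fixed point of $G$, it is the least solution of $y\ge G(y)$. We can thus find each of its coordinates by binary search, provided that we can test whether $y\ge G(y)$ has a solution with $y_{i,r}\le t$.

\emph{The test.}
Create a vertex for each gate and constant, for each coordinate of $y$, and one more vertex $o$. A gate has edges to its inputs, weighted by the constants added to them, and belongs to Max or Min according to its type. A constant $c$ has one edge to $o$, of weight $c$. Each coordinate of $y$ has one edge, of weight 0, to the corresponding output of $G$. The vertex $o$ has one edge, of weight $-t$, to $y_{i,r}$.

Solutions of the inequalities in \cref{lem:game} can be shifted so that $x_o=0$. As all gates are monotone, these inequalities are solvable exactly when the test succeeds. \Cref{thm:mpg} decides this in polynomial time.
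\end{proof}

All caps used by our algorithm are bounded by a polynomial in $n$, $m$, and $V$. Iterating $F$ directly therefore gives the pseudo-polynomial algorithm mentioned in \cref{sec:intro}.

\section{Closing Expensive Goods}
\label{sec:phase}

This section proves \cref{thm:phase}. Fix a $\theta$-regular state with $\theta\ge\theta_0$.

\subsection{The Algorithm for One Phase}

Initially all goods are \emph{open}. To \emph{close} a good is to lock the bids of all restricted agents on it. Let $H$ be the current set of closed goods, and let $\ell:=n-|H|$. For $r\in[q]$, define
\[ S_r:=\begin{cases}6q\theta/k&\text{if }r\le k,\\ 3\theta&\text{if }r>k.\end{cases} \]
This will cap the scales of restricted agents when $\ell=r$. For every integer $r$, define the threshold
\[ \tau_r:=\theta-3\alpha\sum_{t=\max(r,1)}^{q}S_t. \]
The thresholds are nondecreasing in $r$. Since $\sum_tS_t\le9q\theta$ and $\alpha q\le1/50$, we have
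\begin{equation}
\label{eq:tau}
0.46\,\theta\le\tau_r\le\theta,\qquad\text{and so}\qquad 0.45\,\theta\le\rnd{\tau_r}\le\lambda\theta.
\end{equation}

The phase repeats the following steps.
\begin{enumerate}
\item While some open good has price at least $\rnd{\tau_\ell}$, close one such good and update $\ell$.
\item If all agents are satisfied, return the current state.
\item If some unsatisfied free agent $i$ is at level $L_i(12\theta)$, then \emph{restart}: unlock all bids, restore the levels and bids that the restricted agents had at the start of the phase, and return this state.
\item Call $\Raise$ with the following caps.
\begin{itemize}
\item A free agent has cap $L_i(12\theta)$.
\item A restricted agent who owns a closed good has her current level as her cap.
\item For any other restricted agent, the cap is the smaller of $\max(z_i,L_i(S_\ell))$ and the least level at which one of her bids on an open good reaches $\rnd{\tau_\ell}$. The latter is $\infty$ if she values no open good.
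\end{itemize}
\end{enumerate}

After Step 1, all bids on open goods are below $\rnd{\tau_\ell}$. Positive bids are integer powers of $\rho$ and grow by one factor of $\rho$ at a time. So after the call in Step 4,
\begin{equation}
\label{eq:open}
\text{every restricted agent bids at most }\rnd{\tau_\ell}\le\lambda\theta\text{ on every open good.}
\end{equation}

\subsection{Invariants and Running Time}

\begin{lemma}
\label{lem:start}
After the first execution of Step 1, we have $\ell\le q$.
\end{lemma}
\begin{proof}
Let $H_0$ be the set of goods with initial price at least $\lambda\theta$. By \eqref{eq:tau}, all of them get closed. They are lead goods, so $\ell_0:=n-|H_0|\ge0$, and there are at most $\ell_0$ other lead goods. Some agent has scale at least $3\theta/\lambda$. Applying \cref{lem:share} and \eqref{eq:bid} to her gives
\[ 3\ell_0\theta/\lambda^2\le p(M\setminus H_0)\le q\theta+\ell_0\lambda\theta. \]
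Since $3/\lambda^2-\lambda\ge1$, we get $\ell\le\ell_0\le q$.
\end{proof}

\begin{lemma}
\label{lem:inv}
Until a restart, Step 4 is well defined and the following statements hold.
\begin{itemize}
\item[(a)] Free agents have scale at most $12\lambda\theta$, and restricted agents at most $6\lambda q\theta$.
\item[(b)] Every tail good has price at most $\theta/3$. All tails together have price at most $1.75\,q\theta$.
\item[(c)] Every closed good is a lead good. Hence exactly $\ell$ agents own no closed good.
\item[(d)] A restricted agent who owns a closed good is satisfied.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction over the steps. If a restricted agent owns no closed good in Step 4, then $1\le\ell\le q$ by (c) and \cref{lem:start}, so $S_\ell$ is defined. All caps are at least the current levels. An agent who owns a good on which her bid is locked cannot rise. So \cref{thm:raise} applies.

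Statement (a) follows from regularity and the caps, since $S_\ell\le6q\theta$.

For (b), the tails of agents who have not risen in this phase are subsets of their initial tails, at the same prices. By \eqref{eq:tail}, the tail of a free agent who has risen has price at most $24\alpha\lambda^2\theta\le25\alpha\theta\le\theta/4$. For a restricted agent who has risen, the bound is $12\alpha\lambda^2q\theta\le\theta/4$. The total is at most
\[ q\theta+25\alpha n\theta+q\theta/4=1.75\,q\theta. \]

Prices never fall before a restart. So by \eqref{eq:tau}, every closed good has price at least $0.45\,\theta>\theta/3$. This gives (c).

For (d), let $i$ be a restricted agent who owns a closed good $g$. Then
\[ w_iv_i(g)\ge0.45\,\theta/\lambda>12\alpha\lambda q\theta\ge2\alpha\sigma_i. \]
So $v_i(g)\ge2\alpha\mu_i$, and she is satisfied.
\end{proof}

The next lemma is where we use the choice of the restricted agents.

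\begin{lemma}
\label{lem:progress}
A phase makes at most $2n+1$ calls to $\Raise$.
\end{lemma}
\begin{proof}
Consider a call that is followed by another call, with no good closed in between. We show that during the first of these calls, a restricted agent lost a closed good.

After the call, some agent $i$ is unsatisfied, since Step 2 did not end the phase. By (R1), she is at her cap. She is restricted, since Step 3 did not end the phase. If she owned a closed good before the call, then she has lost it, by \cref{lem:inv}(d). Suppose, for a contradiction, that she did not. Then $1\le\ell\le q$.

All open goods have price below $\rnd{\tau_\ell}$, so her cap must be $\max(z_i,L_i(S_\ell))$, where $z_i$ is her level before the call. Hence
\[ \sigma_i\ge S_\ell/\lambda\ge3\theta/\lambda. \]
On an open good in $B_i$, she would bid at least $\sigma_i/(2\lambda)>\lambda\theta$, contrary to \eqref{eq:open}. So $B_i\subseteq H$, which means that $\kappa_i\ge\ell\ge1$. Therefore $k=\min(q,\kappa_i)\ge\ell$, and $S_\ell=6q\theta/k$.

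Her bids on open goods are not locked. The second part of \cref{lem:share} gives
\[ p(M\setminus H)\ge\frac{\kappa_i\sigma_i}{2\lambda}\ge\frac{kS_\ell}{2\lambda^2}
=\frac{3q\theta}{\lambda^2}>2.9\,q\theta. \]
On the other hand, the open goods consist of the tails and at most $\ell\le q$ lead goods, each of price at most $\lambda\theta$. So $p(M\setminus H)\le(1.75+\lambda)q\theta<2.8\,q\theta$. This is a contradiction.

By \cref{lem:inv}(c), at most $n$ goods are ever closed. A closed good lost by a restricted agent goes to a free agent. It never returns to a restricted agent, because their bids on it are locked. Every call except the last can thus be charged to one of at most $n$ closings or $n$ losses.
\end{proof}

\subsection{The Two Outcomes}

\begin{lemma}
\label{lem:cert}
If the phase ends in Step 2, the prices and weights form a $\lambda$-certificate.
\end{lemma}
\begin{proof}
We only need to check (C2) for a restricted agent $i$ whose level rose in this phase. Every other agent's bids agree with her current level.

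Consider the last call in which $i$'s level rose, and let $r\in[q]$ be the value of $\ell$ during that call. If $g$ was open during the call, then her bid on $g$ agrees with her final level, so (C2) holds.

Otherwise, $g$ was closed at a time when $\ell\ge r+1$, so its final price is at least $\tau_{r+1}/\lambda$. Right after the call, $i$ owned only open goods and had scale at most $\lambda S_r$. Afterwards, her bundle only shrank, at unchanged prices. By \eqref{eq:open} and \eqref{eq:tail}, her final bundle satisfies
\[ p(A_i)\le\lambda\tau_r+2\alpha\lambda^2S_r. \]
Since $\tau_{r+1}-\tau_r=3\alpha S_r$ and $S_r\ge3\theta$, we get
\[ p_g-p(A_i)\ \ge\ 3\alpha S_r-2\eta\theta-2.1\,\alpha S_r\ \ge\ 2.7\,\alpha\theta-2\eta\theta\ \ge\ \alpha\theta\ \ge\ 1. \qedhere \]
\end{proof}

\begin{lemma}
\label{lem:restart}
If the phase ends in Step 3, the returned state is $4\theta$-regular, after relabeling. This outcome cannot occur if all bids of restricted agents were at most $\theta$ at the start of the phase.
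\end{lemma}
\begin{proof}
A restart lowers only the bids that restricted agents raised during the phase. By \eqref{eq:open}, these bids are at most $\lambda\theta$. A good whose winning bid is not lowered keeps its owner, price, and label.

Every other good belonged to a restricted agent and had price at most $\lambda\theta$, and its price does not increase. Label it as a tail good of its new owner. At most $q$ of these goods were lead goods. So every tail good now has price at most $\lambda\theta\le4\theta/3$, and all tails together have price at most $(1.75+\lambda)q\theta\le4q\theta$.

All scales are now at most $12\lambda\theta$. The free agent who caused the restart has scale at least $12\theta/\lambda$. Hence the state is $4\theta$-regular.

For the second claim, consider the state just before a restart. Under the assumption, every bid of a restricted agent is at most $\lambda\theta$. Let $H'$ be the set of lead goods of free agents, so $|H'|\le n-q$. Then $p(M\setminus H')\le(1.75+\lambda)q\theta$. But the free agent who causes the restart has no locked bids, so \cref{lem:share} gives $p(M\setminus H')\ge12q\theta/\lambda^2$. This is a contradiction.
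\end{proof}

By \cref{lem:progress,thm:raise}, the phase runs in polynomial time. \Cref{lem:inv}(a) bounds all scales by $13n\theta$, and \cref{lem:cert,lem:restart} give the two outcomes. This proves \cref{thm:phase}.

\section{A Matching Bound for Price Certificates}
\label{sec:limit}

No algorithm that proves Pareto-optimality by our certificate can improve on the order $1/\sqrt n$. The condition on $\lambda$ below holds both for $\lambda=1$ and for the value used by our algorithm.

\begin{theorem}
\label{thm:limit}
For every $n\ge2$, there is an instance with the following property. If $\lambda^{2q+2}<3/2$, then every allocation with a $\lambda$-certificate gives some agent at most a $3/(2q)$ fraction of her MMS.
\end{theorem}
\begin{proof}
There are $n-1$ \emph{common} goods, which all agents value equally: one of value $2j$ for each $j\in[q-1]$, and $n-q$ of value $2q$. Each agent also has a \emph{personal} good, worth 3 to her and 2 to the others. The personal goods can be split into $q$ bundles of at least $q$ goods each, so every MMS is at least $2q$.

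Suppose that every agent has value at least 4 in an allocation $A$ with a $\lambda$-certificate. By (C2), $p(A_i)\ge w_iv_i(A_i)/\lambda$. So if $v_i(g)\le v_i(A_i)$, both alternatives of (C2) give $p_g\ge w_iv_i(g)/\lambda$. By (C1), the owner $h$ of $g$ satisfies
\begin{equation}
\label{eq:owner}
\lambda^2w_hv_h(g)\ge w_iv_i(g)\qquad\text{whenever }v_i(g)\le v_i(A_i).
\end{equation}

Let $W$ be the largest weight. An agent of weight at least $W/\lambda^{2q}$ owns her personal good. Otherwise, by \eqref{eq:owner}, its owner would have weight at least $\frac32W/\lambda^{2q+2}>W$.

We claim that the owner of any common good of value $2j$ has weight at least $W/\lambda^{2j}$. For $j=1$, apply \eqref{eq:owner} to an agent of weight $W$. If the claim holds for some $j<q$, then the owner of the good of value $2j$ also owns her personal good, so her value exceeds $2(j+1)$. Applying \eqref{eq:owner} to her proves the claim for $j+1$.

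An agent with no common good owns someone else's personal good, since her value is at least 4. By \eqref{eq:owner}, her weight is at least $W/\lambda^2$. Thus all agents have weight at least $W/\lambda^{2q}$, and each owns her personal good. Some agent has no common good, so her value is 3, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We showed that Pareto-optimality and an $\Omega(1/\sqrt n)$ fraction of the maximin share can be achieved together in polynomial time. This matches the guarantee of maximum Nash welfare up to a constant, and improves on the order $1/n$, which is the limit for fractionally Pareto-optimal allocations.

Whether a constant fraction is achievable in polynomial time remains open. By \cref{thm:limit}, it would require a different proof of Pareto-optimality. One possibility is to price goods below their owners' weighted values. Two further questions are whether our guarantee can be combined efficiently with envy-freeness up to one good, and whether it extends to agents with unequal entitlements.

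\end{document}
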